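\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ExtRR}{\mathbb{R}^{\pm\infty}}
\newcommand{\Sup}{\operatorname{\mathsf{Sup}}}
\newcommand{\Inf}{\operatorname{\mathsf{Inf}}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Elim}{\mathsf{Elim}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\sem}[2]{{}^{#1}\llbracket #2\rrbracket}
\newcommand{\finish}{\hfill$\triangle$}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Eliminating Quantitative Quantifiers, Simply}
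\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piecewise linear quantities are formulae that evaluate to numbers and in which suprema and infima serve as quantifiers. Batz, Katoen, and Orhan proved that these quantifiers can be eliminated effectively, even from discontinuous, unbounded, or infinite-valued quantities. Their proof passes through disjunctive normal forms, Fourier-Motzkin elimination, and a case analysis of tightest bounds. How much of this is needed?

We give a proof that uses none of these steps and assumes no classical quantifier elimination result. One explicit formula eliminates a quantifier, and two short lemmas show that it is correct. We recover the full theorem, including its bounds on the size of the output. These bounds improve from doubly exponential to polynomial for one quantifier on a partitioning input, and from non-elementary to doubly exponential for arbitrarily many quantifiers.
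\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\emph{Quantifier elimination} for linear rational arithmetic has two classical proofs. Fourier-Motzkin elimination \cite[Section 12.2]{Schrijver86} is applied to a disjunctive normal form, and compares lower with upper bounds in each disjunct. The test point method \cite{FR75,Weispfenning88,LW93} keeps the Boolean structure and substitutes finitely many terms for the quantified variable.

\emph{Quantitative program verification} \cite{MM05} works with assertions that take numerical values, such as the expected outcome of a probabilistic program. There, the supremum quantifier $\Sup$ and the infimum quantifier $\Inf$ stand in for $\exists$ and $\forall$ \cite{BKKM21}. The counterpart of linear rational arithmetic is the language of \emph{piecewise linear quantities}.

\begin{example}
\label{ex:intro}
Let $[\varphi]$ be $1$ if the guard $\varphi$ holds and $0$ otherwise. Over $\QQ$-valued variables, we have
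\[
  \Sup x\colon [x>y\wedge x<z]\cdot x
  \quad\equiv\quad
  [y<z\wedge z>0]\cdot z~.
\]
The value $z$ comes from the bound $z$ on $x$, although $x=z$ violates the guard. Making all inequalities non-strict is no remedy, since it produces a spurious value when $y=z>0$. The right test is whether $z$ is a \emph{limit} of solutions of the guard. \finish
\end{example}

Batz, Katoen, and Orhan \cite{BKO25} proved that every piecewise linear quantity has an effectively constructible quantifier-free equivalent. Their main theorem takes a \emph{partitioning} input, in which exactly one guard holds at each valuation, and returns a partitioning output. For one quantifier, $n$ summands, and at most $m$ inequalities per guard, it bounds the number of summands and the number of inequalities per guard in the output by
\begin{equation}
\label{eq:old}
  n\cdot 2^m\cdot(m+2)^{n\cdot 2^m}
  \qquad\text{and}\qquad
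  n\cdot 2^m\cdot\Bigl(\bigl(\tfrac{m+2}{2}\bigr)^2+m+1\Bigr)~,
\end{equation}
respectively. Arbitrary inputs are first made partitioning.

\heading{Our Contribution: A Direct Proof of Quantitative Quantifier Elimination.}
We establish the same guarantees with a different algorithm, which generalizes Example~\ref{ex:intro}:
\begin{center}
\emph{Evaluate each summand at every bound occurring in its guard and at $\pm\infty$.\\
Keep the evaluations at limits of solutions of the guard.\\
The largest of them is the supremum, and the smallest is the infimum.}
\end{center}
\begin{enumerate}
\item We prove this rule from the definitions in two lemmas, which treat both quantifiers at once. The proof in \cite{BKO25} converts guards to disjunctive normal form, decomposes over the disjuncts, expresses feasibility by Fourier-Motzkin elimination, characterizes the tightest bounds, chooses among them by the sign of a coefficient, and recombines the results by a Cartesian product. None of these steps occurs here.
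\item Counting the inequalities in the resulting formula improves \eqref{eq:old} to $n\cdot(m+2)$ and $n\cdot(3m^2+3m+2)$. For many quantifiers, this gives a doubly exponential bound in place of the non-elementary one in \cite{BKO25}.
\end{enumerate}

\heading{Related Work.}
The theorem, its setting, and its application to interpolation are from \cite{BKO25}. From there we also take the ideas of treating summands separately and of breaking ties by the least index. The preprocessing of non-partitioning inputs goes back to Katoen, McIver, Meinicke, and Morgan \cite{KMMM10}.

Our treatment of guards comes from the test point method of Ferrante and Rackoff \cite{FR75}, Weispfenning \cite{Weispfenning88}, and Loos and Weispfenning \cite{LW93}. In particular, the table in Definition~\ref{def:limit} is the virtual substitution of $b\pm\varepsilon$ in the sense of \cite{LW93}. Weispfenning \cite{Weispfenning97} applies such methods to optimization, and the conclusion of \cite{BKO25} proposes trying virtual substitution on quantities. We use it to express the \emph{closure} of a guard. The summands can then be evaluated by plain substitution, whether or not an extremum is attained.

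Evaluation at interval endpoints also underlies the symbolic maximization of Zamani, Sanner, and Fang \cite{ZSF12} for continuous functions, and the elimination of suprema in the monitoring algorithm of Chalupa, Henzinger, Sara\c{c}, and Yu \cite{CHSY26}. Like \cite{BKO25}, both work on conjunctive pieces and determine the tightest bounds.

Another route to the theorem, without the size bounds, is to define the graph of a quantity by a first-order formula, apply classical quantifier elimination, and extract the affine pieces from the result. Monniaux \cite{Monniaux10} computes optimal parametric bounds in this way; see also Finkel and Leroux \cite{FL26} for the extraction step. That route adds an encoding and an extraction to a proof of classical quantifier elimination. Our argument needs neither addition, and contains classical quantifier elimination as its $\{0,1\}$-valued case.

\heading{Outline.}
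Section~\ref{sec:quantities} recalls the language. Section~\ref{sec:qelim} contains the whole proof. Section~\ref{sec:craig} records the consequence for Craig interpolation, and Section~\ref{sec:concl} concludes.

\section{Piecewise Linear Quantities}
\label{sec:quantities}

We work in the setting of \cite{BKO25}. A \emph{valuation} $\sigma$ maps a fixed finite set of variables to $\QQ$, and $\sigma[x\mapsto q]$ is $\sigma$ with the value of $x$ changed to $q$. Suprema, infima, closures, and continuity refer to $\ExtRR=\mathbb{R}\cup\{-\infty,\infty\}$ with its usual order and topology.

\begin{definition}[Expressions and Guards]
An \emph{expression} is $-\infty$, $\infty$, or a \emph{finite} expression $q_0+\sum_i q_i\cdot x_i$ with rational coefficients and like terms collected. A \emph{guard} is built with $\neg$, $\wedge$, and $\vee$ from inequalities $a\sim b$, where $a,b$ are expressions and ${\sim}\in\{<,\leq,\geq,>\}$. \finish
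\end{definition}

We write $\sem{\sigma}{a}$ for the value of an expression $a$ and $\sigma\models\varphi$ for satisfaction of a guard $\varphi$. We abbreviate $\neg\varphi\vee\psi$ by $\varphi\rightarrow\psi$. A variable \emph{occurs} in an expression if its coefficient is non-zero. An expression or guard is \emph{$x$-free} if $x$ does not occur in it.

\begin{definition}[Quantities]
\label{def:quantity}
A \emph{(piecewise linear) quantity} has the form
\[
  f ~=~ Q_1x_1\ldots Q_kx_k\colon \sum_{i=1}^n[\varphi_i]\cdot a_i
\]
with $k\geq0$, $n\geq1$, quantifiers $Q_j\in\{\Sup,\Inf\}$, guards $\varphi_i$, and expressions $a_i$. We require that no valuation satisfies both $\varphi_i$ and $\varphi_j$ when $a_i=\infty$ and $a_j=-\infty$. If $k=0$, then $f$ is \emph{quantifier-free}, and $\sem{\sigma}{f}$ is the sum of those $\sem{\sigma}{a_i}$ with $\sigma\models\varphi_i$. The quantifiers are interpreted by
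\[
  \sem{\sigma}{\Sup x\colon g}=\sup_{q\in\QQ}\sem{\sigma[x\mapsto q]}{g}
  \qquad\text{and}\qquad
  \sem{\sigma}{\Inf x\colon g}=\inf_{q\in\QQ}\sem{\sigma[x\mapsto q]}{g}~.
\]
Quantities with the same value at every valuation are \emph{equivalent}, written $f\equiv g$. \finish
\end{definition}

The set $\FV(f)$ of \emph{free variables} consists of the variables that occur in the sum and are not quantified. We call $f$ \emph{partitioning} if each valuation satisfies $\varphi_i$ for exactly one $i$. In that case, the requirement in Definition~\ref{def:quantity} holds automatically. The \emph{size} of a guard is its number of inequalities, counted with repetition. The \emph{width} of $f$ is $n$, and its \emph{depth} is the largest size of one of its guards.

\section{Quantitative Quantifier Elimination}
\label{sec:qelim}

It suffices to remove the innermost quantifier. Until Section~\ref{sec:algo}, we therefore fix a variable $x$ and a quantifier-free partitioning quantity
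\[
  h~=~\sum_{i=1}^n[\varphi_i]\cdot a_i~.
\]
We assume that $x$ is \emph{isolated} in the guards: each inequality is either $x$-free or of the form $x\sim c$ with $c$ finite and $x$-free. This can be arranged one inequality at a time, without changing sizes or adding variables. If one side is infinite, or if $x$ has the same coefficient on both sides, then the truth value does not depend on $x$, and we replace $x$ by $0$. Otherwise, we solve for $x$.

\subsection{Stage 1: Closing the Guards}

We first express that a bound is a limit of solutions of a guard.

\begin{definition}[Bounds and Limit Guards]
\label{def:limit}
Let $x$ be isolated in $\varphi$. The \emph{bounds} of $\varphi$ are $-\infty$, $\infty$, and all $c$ for which some $x\sim c$ occurs in $\varphi$. The guards $\varphi^-$ and $\varphi^+$ are obtained by rewriting each such inequality as follows:
\[
\begin{array}{c|cccc}
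  \text{in }\varphi   & x<c     & x\leq c & x\geq c & x>c\\ \hline
  \text{in }\varphi^- & x\leq c & x\leq c & x>c     & x>c\\
  \text{in }\varphi^+ & x<c     & x<c     & x\geq c & x\geq c
\end{array}
\]
For a bound $b$, the substitution $[x/b]$ replaces each $x\sim c$ by $b\sim c$. The \emph{limit guard} of $\varphi$ at $b$ is the $x$-free guard
\[
  \varphi\langle b\rangle~=~
  \begin{cases}
    \varphi^-[x/b]\vee\varphi[x/b]\vee\varphi^+[x/b] & \text{if $b$ is finite}\\
    \varphi[x/b] & \text{if $b=\pm\infty$}~.
  \end{cases}
\]
\finish
\end{definition}

\begin{lemma}
\label{lem:closure}
Let $x$ be isolated in $\varphi$, let $b$ be a bound of $\varphi$, and let $\sigma$ be a valuation. Then $\sigma\models\varphi\langle b\rangle$ iff $\sem{\sigma}{b}$ lies in the closure of $S=\{q\in\QQ\mid\sigma[x\mapsto q]\models\varphi\}$.
\end{lemma}

\begin{proof}
Let $p=\sem{\sigma}{b}$, and first let $b$ be finite. For fixed $t\in\QQ$ and all $q<p$ close enough to $p$, both $q<t$ and $q\leq t$ are equivalent to $p\leq t$, and both $q\geq t$ and $q>t$ are equivalent to $p>t$. This is the row for $\varphi^-$ in the table. Since $\varphi$ has finitely many inequalities, all rationals $q<p$ close enough to $p$ satisfy
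\[
  q\in S\qquad\text{iff}\qquad\sigma\models\varphi^-[x/b]~.
\]
So $\varphi^-[x/b]$ says that $S$ accumulates at $p$ from the left. Symmetrically, $\varphi^+[x/b]$ says that $S$ accumulates at $p$ from the right, and $\varphi[x/b]$ says that $p\in S$.

If $p=\pm\infty$, then $q\sim t$ is equivalent to $p\sim t$ for all $q$ close enough to $p$. Hence $\varphi[x/b]$ says that $S$ accumulates at $p$.
\end{proof}

\begin{example}
\label{ex:limit}
For the guard $\varphi=(x>y\wedge x<z)$ of Example~\ref{ex:intro}, we get
\[
  \varphi\langle z\rangle~=~(z>y\wedge z\leq z)\vee(z>y\wedge z<z)\vee(z\geq y\wedge z<z)~,
\]
which is equivalent to $y<z$. So is $\varphi\langle y\rangle$, whereas $\varphi\langle\pm\infty\rangle$ is false. \finish
\end{example}

\subsection{Stage 2: Evaluating at the Bounds}

Let $a$ be an expression and let $b$ be a bound. If $a$ is $x$-free, we put $a[x/b]=a$. Otherwise, $a=\lambda\cdot x+a'$ with $\lambda\neq0$ and $a'$ finite and $x$-free, and we put $a[x/b]=\lambda\cdot b+a'$. For $b=\pm\infty$, this means the infinity with the sign of $\lambda\cdot b$.

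\begin{definition}[Candidates]
The \emph{candidates} of $h$ are the $x$-free pairs
\[
  \bigl(\varphi_i\langle b\rangle,\ a_i[x/b]\bigr)
  \qquad\text{for $1\leq i\leq n$ and $b$ a bound of $\varphi_i$}~.
\]
We list them in any order as $(\gamma_1,e_1),\ldots,(\gamma_r,e_r)$. \finish
\end{definition}

\begin{lemma}
\label{lem:candidates}
For every valuation $\sigma$, the set $A=\{\sem{\sigma}{e_j}\mid\sigma\models\gamma_j\}$ is non-empty, and
\[
  \sem{\sigma}{\Sup x\colon h}=\max A
  \qquad\text{and}\qquad
  \sem{\sigma}{\Inf x\colon h}=\min A~.
\]
\end{lemma}

\begin{proof}
Let $S_i=\{q\in\QQ\mid\sigma[x\mapsto q]\models\varphi_i\}$, and let $B_i$ be the set of values of the bounds of $\varphi_i$ under $\sigma$. The map $q\mapsto\sem{\sigma[x\mapsto q]}{a_i}$ is constant or affine. It thus extends to a continuous monotone (non-decreasing or non-increasing) map $\alpha_i\colon\ExtRR\to\ExtRR$, and $\sem{\sigma}{a_i[x/b]}=\alpha_i(\sem{\sigma}{b})$. Let $V\neq\emptyset$ be the set of values of $h$ as $x$ ranges over $\QQ$. Since $h$ is partitioning, and by Lemma~\ref{lem:closure},
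\[
  V=\bigcup_{i=1}^n\alpha_i(S_i)
  \qquad\text{and}\qquad
  A=\bigcup_{i=1}^n\alpha_i\bigl(B_i\cap\overline{S_i}\bigr)~.
\]
By continuity, $A\subseteq\overline{V}\subseteq[\inf V,\sup V]$. It remains to show that each element of $V$ lies between two elements of the finite set $A$.

So let $q\in S_i$. Both $\ell=\inf S_i$ and $u=\sup S_i$ lie in $\overline{S_i}$. They also lie in $B_i$: a point outside $B_i$ is real and has a neighborhood on which no inequality of $\varphi_i$ changes its truth value. Then $S_i$ contains all or none of the rationals in that neighborhood, so the point is neither $\inf S_i$ nor $\sup S_i$. Hence $\alpha_i(\ell),\alpha_i(u)\in A$, and $\alpha_i(q)$ lies between them by monotonicity.
\end{proof}

\begin{example}
Continuing Example~\ref{ex:limit}, let $h=[\varphi]\cdot x+[\neg\varphi]\cdot0$. After simplifying the guards, the first summand has the candidates $(y<z,\,y)$ and $(y<z,\,z)$, and two more with false guards. The second summand has four candidates with true guards and value $0$. So $A$ consists of the values of $0$, $y$, and $z$ if $y<z$, and of $0$ alone otherwise. Its maximum is the quantity in Example~\ref{ex:intro}, and its minimum is $[y<z\wedge y<0]\cdot y$. \finish
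\end{example}

\subsection{Stage 3: Selecting the Best Candidate}

The maximum of $A$ can be written down directly. Omitting empty conjunctions, we define
\begin{equation}
\label{eq:max}
  \Max_x(h)~=~\sum_{j=1}^r\Bigl[\gamma_j
    \wedge\bigwedge_{l<j}(\gamma_l\rightarrow e_l<e_j)
    \wedge\bigwedge_{l>j}(\gamma_l\rightarrow e_l\leq e_j)\Bigr]\cdot e_j~.
\end{equation}
The $j$th guard holds at $\sigma$ iff $j$ is the least index with $\sigma\models\gamma_j$ and $\sem{\sigma}{e_j}=\max A$. Since $A\neq\emptyset$, there is exactly one such index. We define $\Min_x(h)$ in the same way, with $>$ and $\geq$ in place of $<$ and $\leq$ in the comparisons of $e_l$ with $e_j$. Both quantities are thus partitioning, and Lemma~\ref{lem:candidates} gives
\begin{equation}
\label{eq:step}
  \Sup x\colon h~\equiv~\Max_x(h)
  \qquad\text{and}\qquad
  \Inf x\colon h~\equiv~\Min_x(h)~.
\end{equation}

\subsection{The Algorithm and the Size of Its Output}
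\label{sec:algo}

Algorithm~\ref{alg:elim} applies \eqref{eq:step} once per quantifier. It is purely syntactic and never tests satisfiability.

\begin{algorithm}[ht]
\KwIn{a partitioning quantity $f$}
\KwOut{an equivalent quantifier-free partitioning quantity}
\lIf{$f$ is quantifier-free}{\Return $f$}
write $f$ as $Qx\colon g$\;
$h\gets\Elim(g)$\;
isolate $x$ in the guards of $h$\;
\leIf{$Q=\Sup$}{\Return $\Max_x(h)$}{\Return $\Min_x(h)$}
\caption{$\Elim(f)$}
\label{alg:elim}
\end{algorithm}

\begin{theorem}[Quantitative Quantifier Elimination]
\label{thm:main}
Let $f$ be a partitioning quantity with $k$ quantifiers, width $n$, and depth $m$. Algorithm~\ref{alg:elim} terminates, and $\Elim(f)$ is a quantifier-free partitioning quantity with $\Elim(f)\equiv f$ and $\FV(\Elim(f))\subseteq\FV(f)$. Moreover:
\begin{enumerate}
\item If $k=1$, then $\Elim(f)$ has width at most $n\cdot(m+2)$ and depth at most $n\cdot(3m^2+3m+2)$. In particular, it obeys the bounds \eqref{eq:old}.
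\item For every $k$, its width and depth are at most $(3\cdot\max\{n,m\})^{3^k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The claims preceding (1) follow from \eqref{eq:step} by induction on $k$, since the candidates are $x$-free and contain only variables of $h$.

(1) Each guard has at most $m$ finite bounds and two infinite ones, so the width is $r\leq n\cdot(m+2)$. Limit guards have size at most $3m$ at finite bounds and at most $m$ at infinite ones. Each guard in \eqref{eq:max} consists of one copy of every $\gamma_l$ and $r-1$ further inequalities. Its size is therefore at most
\[
  n\cdot(3m\cdot m+2m)+n\cdot(m+2)~=~n\cdot(3m^2+3m+2)~.
\]
The first bound in \eqref{eq:old} is clearly at least $n\cdot(m+2)$. For the second, use $2^m\geq m+1$ and
\[
  (m+1)\Bigl(\bigl(\tfrac{m+2}{2}\bigr)^2+m+1\Bigr)-(3m^2+3m+2)
  ~=~\tfrac{m}{4}\,(m^2-3m+4)~\geq~0~.
\]

(2) Let $s\geq1$ and $s'$ be the maximum of width and depth before and after one elimination step. By (1), $s'\leq8s^3$, so $3s'\leq(3s)^3$. Iterate this $k$ times.
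\end{proof}

To treat an arbitrary quantity $f$ with summands $[\varphi_i]\cdot a_i$, we preprocess it much as in \cite{KMMM10,BKO25}. Let $\Part(f)$ have the quantifiers of $f$, followed by
\[
  \sum_{J}\Bigl[\bigwedge_{i\in J}\varphi_i\wedge\bigwedge_{i\notin J}\neg\varphi_i\Bigr]\cdot\Bigl(\sum_{i\in J}a_i\Bigr)~,
\]
where $J$ ranges over those subsets of $\{1,\ldots,n\}$ for which $\{a_i\mid i\in J\}$ does not contain both $\infty$ and $-\infty$. Each inner sum is collected into one expression, which is $0$ for $J=\emptyset$.

\begin{corollary}[Arbitrary Inputs]
\label{cor:arbitrary}
Let $f$ be any quantity with $k$ quantifiers, width $n$, and depth $m$. Then $\Elim(\Part(f))$ is quantifier-free, partitioning, and equivalent to $f$, and its variables lie in $\FV(f)$. The bounds of Theorem~\ref{thm:main} hold for it with $2^n$ and $n\cdot m$ in place of $n$ and $m$.
\end{corollary}

\begin{proof}
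A valuation $\sigma$ satisfies the guard for $J$ iff $J=\{i\mid\sigma\models\varphi_i\}$, and this set is among the admitted ones by Definition~\ref{def:quantity}. So $\Part(f)$ is partitioning and equivalent to $f$. It has no new variables, width at most $2^n$, and depth at most $n\cdot m$. Now apply Theorem~\ref{thm:main}, whose bounds are monotone in $n$ and $m$.
\end{proof}

\section{Quantitative Craig Interpolation}
\label{sec:craig}

For completeness, we derive the interpolation theorem of \cite{BKO25} by the projection argument given there. Write $f\models f'$ if $\sem{\sigma}{f}\leq\sem{\sigma}{f'}$ for all $\sigma$. An \emph{interpolant} of $(f,f')$ is a quantity $g$ with $f\models g\models f'$ and $\FV(g)\subseteq\FV(f)\cap\FV(f')$.

\begin{corollary}
If $f\models f'$, then one can construct quantifier-free interpolants $g_0$ and $g_1$ of $(f,f')$ such that $g_0\models g\models g_1$ for every interpolant $g$.
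\end{corollary}

\begin{proof}
Let $\FV(f)\setminus\FV(f')=\{x_1,\ldots,x_k\}$, and let $g_0$ be the quantifier-free equivalent of $\Sup x_1\ldots\Sup x_k\colon f$ given by Corollary~\ref{cor:arbitrary}. Then $f\models g_0$ and $\FV(g_0)\subseteq\FV(f)\cap\FV(f')$. If $f\models g$ and no $x_j$ is free in $g$, then taking suprema over $x_1,\ldots,x_k$ gives $g_0\models g$. This applies to $g=f'$ and to every interpolant $g$. Dually, $g_1$ is obtained from $f'$ by applying $\Inf$ to the variables in $\FV(f')\setminus\FV(f)$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have derived quantitative quantifier elimination from two facts: the limit points of a guard can be recognized by changing the strictness of its inequalities, and a monotone continuous function has its extrema over a closed set at the ends of that set. The results on probabilistic programs in \cite[Section 5]{BKO25} use elimination only through the guarantees of Corollary~\ref{cor:arbitrary}, so Algorithm~\ref{alg:elim} can be used there as well.

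It is observed in \cite{BKO25}, using the lower bound of \cite{Weispfenning88}, that partitioning outputs must sometimes have doubly exponential length. Our upper bound on width and depth is also doubly exponential. We have not tried to optimize its constants, and we have not evaluated the algorithm experimentally.

\end{document}
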